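# Global recovery of a Riemannian manifold from a single boundary measurement for the wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gel'fand's inverse boundary problem when only one source is applied. We construct an explicit source, supported at one instant of time and in an arbitrarily small part of the boundary, whose response determines every compact Riemannian manifold with boundary in the optimal time. No assumption is made on the geodesics or on the spectrum. This source is a hyperfunction in time, and its response yields the whole Dirichlet-to-Neumann map through an explicit formula. If the observation time is infinite, the manifold is also determined by one smooth source that decays at any prescribed rate. Finally, we show that a Denjoy–Carleman class of instantaneous sources contains one that determines the memory kernel of a wave equation if and only if the class is quasi-analytic.

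## 1. Introduction and outline of the method

Let $n\geq2$, let $\Sigma$ be a smooth $(n-1)$-dimensional manifold without boundary, and let $\Gamma\subset\Sigma$ be a nonempty open set with compact closure. We call $(M,g)$ *admissible* if it is a smooth, compact, connected Riemannian manifold whose boundary contains $\Sigma$ as an open subset. The topology of $M$ is unknown, and so is the metric, even on $\Sigma$. For a source $f$ supported in $[0,\infty)\times\overline\Gamma$, consider

$$
\begin{cases}
(\partial_t^2-\Delta_g)u=0&\text{in }\mathbb R\times M,\\
u=f&\text{on }\mathbb R\times\partial M,\\
u=0&\text{for }t<0.
\end{cases}\tag{1}
$$

The *response* to $f$ is the normal derivative $\Lambda f=\partial_\nu u|_{\mathbb R\times\Gamma}$. The Dirichlet-to-Neumann map $\Lambda^T$ sends $f\in C_0^\infty((0,T)\times\Gamma)$ to $\Lambda f|_{(0,T)\times\Gamma}$.

The map $\Lambda^T$ determines $(M,g)$ when $T$ is large, but it represents infinitely many experiments. We ask whether one experiment is enough. Is there a source $f$, chosen from $\Sigma$ and $\Gamma$ alone, whose response determines every admissible manifold?

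### 1.1. Main results

A wave must reach a point and return to $\Gamma$ before it can report on that point. The best observation time one can hope for is therefore

$$
T>2\max_{x\in M}\operatorname{dist}_g(x,\Gamma).\tag{2}
$$

Our first result attains it with a source supported at $t=0$.

Let $\ell=(\ell_p)_{p\geq1}$ be a nondecreasing sequence with $\ell_1\geq1$ and $\ell_p\to\infty$. Put $m_0=1$ and $m_p=p!\,\ell_1\cdots\ell_p$. Let $X$ be the closure of $C_0^\infty(\Gamma)$ in the $C^2$ norm. We denote by $\mathcal S_\ell$ the class of sources

$$
f(t,x)=\sum_{p=0}^\infty\delta^{(p)}(t)\,h_p(x),\qquad \|h_p\|_X\leq\frac{C_0^{\,p+1}}{m_p},\tag{3}
$$

where the $h_p\in X$ are smooth and real, and $C_0$ may depend on $f$. These sources and their responses are hyperfunctions in time; Section 2.3 gives the definitions. The Denjoy–Carleman condition for quasi-analyticity is

$$
\sum_{p=1}^\infty\frac1{p\,\ell_p}=\infty.\tag{4}
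$$

It holds for $\ell_p=\log(e+p)$ and fails for $\ell_p=\log^2(e+p)$.

**Theorem 1.** *Assume (4). There is a source $f\in\mathcal S_\ell$ such that, for any admissible $(M_1,g_1)$, $(M_2,g_2)$ and any $T>0$,*

$$
\Lambda_1f=\Lambda_2f\ \text{ on }(-\infty,T)\times\Gamma\quad\Longleftrightarrow\quad\Lambda_1^T=\Lambda_2^T .
$$

**Corollary 1.** *Let $f$ be the source of Theorem 1, and suppose that both manifolds satisfy (2). If $\Lambda_1f=\Lambda_2f$ on $(-\infty,T)\times\Gamma$, then there is an isometry $(M_1,g_1)\to(M_2,g_2)$ that is the identity on $\Gamma$.*

With unlimited observation time, the source can be an ordinary smooth function.

**Theorem 2.** *Let $\rho:[0,\infty)\to(0,\infty)$ be continuous. There is a real $f\in C^\infty(\mathbb R\times\Sigma)$, supported in $(0,\infty)\times\overline\Gamma$, with all derivatives square integrable and $|f(t,x)|\leq\rho(t)$, that has the following property. If two admissible manifolds satisfy $\Lambda_1f=\Lambda_2f$ on $(0,\infty)\times\Gamma$, then there is an isometry between them that is the identity on $\Gamma$.*

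Condition (4) is sharp once the medium is allowed to have memory. Let $\Omega\subset\mathbb R^n$, $n\geq3$, be a smooth bounded domain, and take $\Sigma=\Gamma=\partial\Omega$. Let $\mathcal Q$ be the set of real $q\in C^\infty([0,\infty)\times\overline\Omega)$ such that $e^{-t}\partial_x^\alpha q$ is bounded for every $\alpha$. We write $\Lambda_qf$ for the response when the equation in (1) is replaced by

$$
\partial_t^2u-\Delta u+\int_{-\infty}^t q(t-s,x)\,u(s,x)\,ds=0\quad\text{in }\mathbb R\times\Omega.\tag{5}
$$

**Theorem 3.** *There exists $f\in\mathcal S_\ell$ such that $q\mapsto\Lambda_qf|_{\mathbb R\times\partial\Omega}$ is injective on $\mathcal Q$ if and only if (4) holds.*

### 1.2. Previous literature

We first recall the case of infinitely many sources. The boundary control method of Belishev [3], extended to manifolds by Belishev and Kurylev [4] and combined with Tataru's unique continuation theorem [19], determines $(M,g)$ without geometric assumptions. We use the version with partial data and optimal time in [15].

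With one source, the available results are more restrictive. The method of Bukhgeim and Klibanov [5] needs a nonvanishing initial state inside the unknown region. For a medium at rest, the closest work is that of Helin, Lassas and Oksanen [7]. They apply an instantaneous source $\sum_j a_j\delta(t)\delta_{x_j}$ on the boundary of a domain in $\mathbb R^n$ and recover the scattering relation. This determines the metric in classes where boundary rigidity is known, such as simple surfaces. They note that they know no way to extract the individual responses from the sum. They also recall that a generic source determines the boundary spectral data when all eigenvalues are simple.

Random sources have been studied as well. One realization of boundary white noise determines the scattering relation almost surely [8]. Long-time correlations of a wave driven by white noise determine a non-trapping metric on $\mathbb R^n$ that is Euclidean near infinity [9]. Recently, Alberti, Sanna and Santacesaria [1] showed that one random input suffices for time-invariant problems whose unknown lies in a finite-dimensional class, provided that the full data determine it.

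Feizmohammadi and Kian [6] recover a time-dependent potential in Minkowski space from one source. Like them, we attach a sequence of frequencies to each member of a countable family of probes and add everything with summable weights.

For diffusion equations and strongly damped waves, one source is known to determine general coefficients [10, 14, 16]. Those proofs separate the probes by analyticity in time, which is not available for (1). For a hyperbolic equation with memory related to (5), Janno [13] recovers a kernel depending on space and time from sources with one time profile and arbitrary space profiles.

### 1.3. A comparison with earlier results

To our knowledge, Corollary 1 and Theorem 2 are the first results in which one fixed source determines all compact Riemannian manifolds with boundary through (1). Trapped geodesics, conjugate points, nonconvex boundaries and multiple eigenvalues are all allowed. Compared with [7], Theorem 1 separates the individual responses exactly, so it recovers $\Lambda^T$ itself and needs no rigidity theorem.

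This generality has a cost. The source of Theorem 1 has infinite order, whereas that of [7] is a distribution. The source of Theorem 2 is not compactly supported in time. We claim no stability. We also do not decide whether a compactly supported distribution can determine all manifolds in finite time. By Theorem 3, such a result cannot follow from causality and time invariance alone.

The inversion of the Laplace transform in Section 4 is not new. Its uniqueness part is the theorem on bounded moments of Mikusiński and Ryll-Nardzewski [17], and formulas of this kind are due to Baeumer [2]. We include a proof of the version we need. Our contributions are the sources that make the separation possible and the counterexample in Theorem 3.

### 1.4. Outline of the paper

After a Laplace transform, the source becomes an $X$-valued function $F(z)$ and the response becomes $L(z)F(z)$. We arrange that $F$ is an exact multiple of the $j$-th probe $\varphi_j$ along a sequence of real points $\tau_k$. Each such sequence has density zero, which lets the source live at one instant. It also satisfies $\sum1/\tau_k=\infty$, which lets the sampled values determine the response to $\varphi_j$. Stopping the measurement at time $T$ changes these values by about $e^{-T\tau_k}$, and this does not affect the reconstruction before time $T$.

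Section 2 defines the measurements. Section 3 constructs the two sources. Section 4 proves the reconstruction formula, and Section 5 constructs invisible memory kernels. The main results are deduced in Section 6.

## 2. Preliminaries

### 2.1. Notation

We fix an auxiliary metric on $\Sigma$. It defines the $C^r$ norms and the bilinear pairing $\langle v,\psi\rangle=\int_\Gamma v\psi$. Responses are always tested against an arbitrary $\psi\in C_0^\infty(\Gamma)$, which we omit from the notation. Constants may depend on $\psi$ and on the medium.

We write $\widehat w(z)=\int e^{-zt}w(t)\,dt$. We put $\mu_p=p\ell_p$, so that $m_p=\mu_1\cdots\mu_p$.

Choose real $\varphi_1,\varphi_2,\ldots\in C_0^\infty(\Gamma)$ with dense span in $X$, scaled so that $\|\varphi_j\|_{C^{j+1}}\leq1$. Then $\|\varphi_j\|_X\leq1$, and the sequence is bounded in every $C^r$. The arithmetic progressions

$$
S_j=\{2^{j-1}(2i-1):i\geq1\},\qquad j\geq1,
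$$

partition the positive integers. We write $j(k)=j$ when $k\in S_j$.

### 2.2. The response kernel

Let $H=-\Delta_g$ with Dirichlet boundary condition, and let $E:X\to H^2(M)$ be harmonic extension. If $-z^2$ is not an eigenvalue of $H$, the solution of $(z^2-\Delta_g)U=0$ with boundary value $\varphi$ is

$$
U(z;\varphi)=E\varphi-z^2(z^2+H)^{-1}E\varphi .
$$

Put $L(z)\varphi=\langle\partial_\nu U(z;\varphi),\psi\rangle$. Then $L$ is an even meromorphic $X^*$-valued function on $\mathbb C$, with poles only on the imaginary axis.

**Lemma 1.** *Let $\gamma=1$. For $\operatorname{Re}z\geq\gamma$,*

$$
\|U(z;\varphi)\|_{H^2}\leq C|z|^3\|\varphi\|_X,\qquad\|L(z)\|\leq C|z|^3.\tag{6}
$$

*There is a continuous $W:\mathbb R\to X^*$, vanishing for $t\leq0$, with $\|W(t)\|\leq Ce^{\gamma t}$ and $\widehat W(z)=z^{-5}L(z)$ for $\operatorname{Re}z>\gamma$. For smooth $X$-valued sources with bounded derivatives,*

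$$
\langle\Lambda f(t),\psi\rangle=\partial_t^5\int W(t-s)f(s)\,ds.\tag{7}
$$

*Proof.* For real $\lambda$ and $\operatorname{Re}z\geq1$, both numbers $|z\pm i\lambda|$ are at least $1$, and one of them is at least $|z|$. Hence, on $L^2(M)$,

$$
\|(z^2+H)^{-1}\|\leq|z|^{-1},\qquad\|H(z^2+H)^{-1}\|\leq1+|z|.
$$

Elliptic regularity and the trace theorem give (6). The absolutely convergent integral

$$
W(t)=\frac1{2\pi i}\int_{\operatorname{Re}z=\gamma}e^{zt}z^{-5}L(z)\,dz
$$

has the stated bound and Laplace transform. It vanishes for $t\leq0$, as one sees by moving the contour to the right. By energy estimates we may take the Laplace transform of (1). Both sides of (7) then have transform $L(z)\widehat f(z)$. ∎

Applying (7), in particular to sources $a(t)\varphi(x)$, we obtain

$$
\Lambda_1^T=\Lambda_2^T\quad\Longleftrightarrow\quad W_1=W_2\text{ on }[0,T]\text{ for every }\psi.\tag{8}
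$$

Lemma 1 also holds for (5), with a larger $\gamma$ depending on $q$. Indeed, $\widehat q(z,x)$ is bounded for $\operatorname{Re}z\geq2$. For $\operatorname{Re}z$ large, a Neumann series shows that $(z^2+H+\widehat q\,)^{-1}$ exists and obeys the same bounds as $(z^2+H)^{-1}$, up to a constant. We then use

$$
U_q(z;\varphi)=E\varphi-(z^2+H+\widehat q\,)^{-1}(z^2+\widehat q\,)E\varphi
$$

and denote the resulting functions by $L_q$ and $W_q$.

### 2.3. The response to an instantaneous source

Let $f\in\mathcal S_\ell$. Since $\ell_p\to\infty$, we have $\|h_p\|_X\leq C_\varepsilon\varepsilon^p/p!$ for every $\varepsilon>0$. Thus the Laplace transform of $f$ is entire and satisfies

$$
F(z)=\sum_{p=0}^\infty z^ph_p,\qquad\|F(z)\|_X\leq C_\varepsilon e^{\varepsilon|z|}.\tag{9}
$$

We use the standard description of hyperfunctions in [12, Sections 9.1–9.2]. A linear functional $v$ on entire functions is *carried by* a compact set $K\subset\mathbb R$ if, for every $\varepsilon>0$,

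$$
|v(\theta)|\leq C_\varepsilon\sup\{|\theta(\xi)|:\xi\in\mathbb C,\ \operatorname{dist}(\xi,K)\leq\varepsilon\}.
$$

A hyperfunction on $(-\infty,T)$ that vanishes for $t<0$ is a functional carried by $[0,T]$, taken modulo those carried by $\{T\}$.

By (7), the response to $\delta^{(p)}h_p$ is the distribution $\partial_t^{p+5}(Wh_p)$. The response to $f$ is the sum of these distributions. On $(-\infty,T)$ it is represented by

$$
y_T(\theta)=\sum_{p=0}^\infty(-1)^{p+5}\int_0^T\big(W(t)h_p\big)\,\theta^{(p+5)}(t)\,dt.\tag{10}
$$

Cauchy's inequalities and the bound on $h_p$ show that this series converges and that $y_T$ is carried by $[0,T]$.

Accordingly, two responses *agree on $(-\infty,T)\times\Gamma$* when, for every $\psi$, the difference of their functionals (10) is carried by $\{T\}$. They agree on $\mathbb R\times\Gamma$ when this holds for all $T$. Taking $\theta(t)=e^{-zt}$ in (10) gives

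$$
y_T(e^{-z\,\cdot})=z^5\int_0^Te^{-zt}\,W(t)F(z)\,dt.\tag{11}
$$

### 2.4. Two uniqueness theorems for complete data

**Theorem A** ([15, Theorem 1.1], for the trivial line bundle). *If two admissible manifolds satisfy (2) and $\Lambda_1^T=\Lambda_2^T$, then there is an isometry between them that is the identity on $\Gamma$.*

**Theorem B** ([18]). *Let $\Omega\subset\mathbb R^n$, $n\geq3$, be a smooth bounded domain, and let $V_1,V_2\in C^\infty(\overline\Omega)$ be positive. If $-\Delta+V_1$ and $-\Delta+V_2$ have the same Dirichlet-to-Neumann map, then $V_1=V_2$.*

## 3. Construction of the sources

### 3.1. The instantaneous source

Assume (4), and put $\tau_k=\mu_{2k}=2k\,\ell_{2k}$. Then

$$
\frac{\tau_k}{k}\nearrow\infty,\qquad\tau_{k+1}-\tau_k\geq2,\qquad\sum_{k\in S_j}\frac1{\tau_k}=\infty\quad\text{for every }j.\tag{12}
$$

The last property holds because a divergent series with decreasing positive terms diverges along every arithmetic progression. Define

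$$
P_k(z)=\prod_{l\neq k}\Big(1-\frac{z^2}{\tau_l^2}\Big),\qquad F(z)=\sum_{k=1}^\infty k^{-2}P_k(z)\,\varphi_{j(k)}.\tag{13}
$$

Our source is $f=F(\partial_t)\delta(t)$. In other words, the $h_p$ in (3) are the Taylor coefficients of $F$.

**Lemma 2.** *The source $f$ belongs to $\mathcal S_\ell$, and*

$$
F(\tau_k)=c_k\,\varphi_{j(k)},\qquad c_k=k^{-2}P_k(\tau_k),\qquad|c_k|\geq\frac1{2k^2}.\tag{14}
$$

*Proof.* Let $p\geq1$ and $|z|\leq\tau_p$. For $l>p$ we have $\tau_p/\tau_l\leq p/l$. Hence, for every $k$,

$$
|P_k(z)|\leq\prod_{l\leq p}\frac{2\tau_p^2}{\tau_l^2}\ \prod_{l>p}\Big(1+\frac{p^2}{l^2}\Big)\leq\frac{(2e)^p\,\tau_p^{2p}}{(\tau_1\cdots\tau_p)^2}\leq\frac{(2e)^p\,\tau_p^{2p}}{m_{2p}}.
$$

The last step uses $\tau_l^2\geq\mu_{2l-1}\mu_{2l}$. Thus the series (13) converges locally uniformly with values in every $C^r$, and its Taylor coefficients are smooth and real. The odd coefficients vanish, $\|h_0\|_X\leq2$, and Cauchy's inequality gives $\|h_{2p}\|_X\leq2(2e)^p/m_{2p}$. So $f\in\mathcal S_\ell$.

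The identity in (14) holds because $P_l(\tau_k)=0$ for $l\neq k$. By (12), $\tau_k/\tau_l\geq k/l$ for $l<k$, and $\tau_k/\tau_l\leq k/l$ for $l>k$. Therefore

$$
|P_k(\tau_k)|\geq\prod_{l\neq k}\Big|1-\frac{k^2}{l^2}\Big|=\lim_{x\to k}\Big|\frac{\sin\pi x}{\pi x\,(1-x^2/k^2)}\Big|=\frac12 .
$$

This proves the lower bound. ∎

### 3.2. The smooth source

Fix a nonzero $\zeta\in C_0^\infty((0,1))$ with $0\leq\zeta\leq1$. Let $\rho_k$ be the minimum of $\rho$ on $[k^2,k^2+1]$. Put $s_1=1$ and $a_1=\min(1,\rho_1)$. For $k\geq2$, choose $s_k\geq8s_{k-1}$ so large that

$$
a_k:=a_{k-1}e^{-(2k-1)s_k}\leq\rho_k .
$$

Define

$$
f(t,x)=\sum_{k=1}^\infty a_k\,\zeta(t-k^2)\,\varphi_{j(k)}(x).\tag{15}
$$

The terms have disjoint supports, so $|f|\leq\rho$. Since $s_k\geq8^{k-1}$, we have $\sum_ka_ke^{Rk^2}<\infty$ for every $R$. Hence all derivatives of $f$ are bounded and square integrable. Moreover $\widehat f=\widehat\zeta\,\Phi$, where

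$$
\Phi(z)=\sum_{k=1}^\infty a_ke^{-k^2z}\varphi_{j(k)}
$$

is entire. On long intervals of the negative real axis, a single term dominates this series.

**Lemma 3.** *Put $A_k(\tau)=a_ke^{k^2\tau}$. For $k\geq2$ and $2s_k\leq\tau\leq4s_k$,*

$$
\big\|A_k(\tau)^{-1}\Phi(-\tau)-\varphi_{j(k)}\big\|_X\leq4e^{-ks_k}.
$$

*Proof.* We have $A_l/A_{l-1}=e^{(2l-1)(\tau-s_l)}$. Here $\tau-s_l\geq\tau/2$ if $l\leq k$, and $\tau-s_l\leq-\tau$ if $l>k$. Multiplying consecutive ratios gives

$$
A_l/A_k\leq e^{-|l^2-k^2|\tau/2}\leq e^{-|l-k|ks_k}.
$$

Summing over $l\neq k$ proves the claim. ∎

## 4. A reconstruction formula

In this section $f$ is the source of Section 3.1, and $W:[0,T]\to X^*$ is any continuous function. No property of the wave equation is used.

Let $v$ be any representative of the measured response on $(-\infty,T)$. This means that $v-y_T$ is carried by $\{T\}$. From $v$ we compute the numbers

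$$
d_k=\frac{v(e^{-\tau_k\,\cdot})}{c_k\,\tau_k^5}.
$$

Fix $j\geq1$ and $0<b<T$. Let $I_N$ be the shortest initial segment of $S_j\cap[N,\infty)$ for which

$$
b_N:=\sum_{k\in I_N}\frac2{\tau_k}\geq b.
$$

It exists by (12), and $b\leq b_N\leq b+2/\tau_N$. For $k\in I_N$ put

$$
\alpha_{N,k}=2\tau_k\prod_{l\in I_N\setminus\{k\}}\frac{\tau_l+\tau_k}{\tau_l-\tau_k}.
$$

**Theorem 4.** *With convergence in $L^2(0,b)$,*

$$
W(t)\varphi_j=\lim_{N\to\infty}\sum_{k\in I_N}\alpha_{N,k}\,d_k\,e^{\tau_k(t-b)}.\tag{16}
$$

We first bound the coefficients. We then prove the formula with exact values of the Laplace transform in place of the $d_k$.

### 4.1. Asymptotic analysis of the coefficients

**Lemma 4.** *Let $\eta>0$. For all large $N$ and all $k\in I_N$, we have $|\alpha_{N,k}|\leq e^{(b+\eta)\tau_k}$.*

*Proof.* Choose $\lambda>1$ with $b\lambda/(\lambda-1)<b+\eta/2$. If $\tau_l>\lambda\tau_k$, then

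$$
\log\frac{\tau_l+\tau_k}{\tau_l-\tau_k}\leq\frac{2\tau_k}{\tau_l-\tau_k}\leq\frac{\lambda}{\lambda-1}\,\frac{2\tau_k}{\tau_l}.
$$

The product of these factors is at most $\exp(\tau_kb_N\lambda/(\lambda-1))$. For large $N$ this is at most $e^{(b+\eta/2)\tau_k}$.

Let $J$ be the number of remaining factors, and suppose $J\geq1$. Since $\tau_l/l\to\infty$, the ratio $\sigma=J/\tau_k$ tends to zero as $N\to\infty$, uniformly in $k\in I_N$. Let $J'$ of these factors have $l<k$. By the spacing in (12), the product of their denominators, over all $J$ factors, has modulus at least $2^JJ'!\,(J-J')!\geq J!$. The product of the $J$ factors therefore has modulus at most

$$
\frac{((\lambda+1)\tau_k)^J}{J!}\leq\exp\Big(\tau_k\,\sigma\log\frac{e(\lambda+1)}{\sigma}\Big).
$$

For large $N$ this is at most $e^{\eta\tau_k/4}$, and so is the factor $2\tau_k$. ∎

### 4.2. Asymptotic analysis of the exact sums

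**Lemma 5.** *Let $w\in L^2(\mathbb R)$ be supported in $[0,T]$. Then*

$$
\sum_{k\in I_N}\alpha_{N,k}\,\widehat w(\tau_k)\,e^{\tau_k(t-b)}\longrightarrow w(t)\quad\text{in }L^2(-\infty,b).
$$

*Proof.* Consider the Blaschke product

$$
B_N(z)=\prod_{l\in I_N}\frac{\tau_l-z}{\tau_l+z}.
$$

It satisfies $B_N'(\tau_k)=-1/\alpha_{N,k}$. The sum of the principal parts of $\widehat w/B_N$ is therefore

$$
R_N(z)=\sum_{k\in I_N}\frac{\alpha_{N,k}\,\widehat w(\tau_k)}{\tau_k-z}.
$$

On the imaginary axis, $R_N$ is the transform of

$$
r_N(t)=\mathbf 1_{\{t<0\}}\sum_{k\in I_N}\alpha_{N,k}\,\widehat w(\tau_k)\,e^{\tau_kt}.
$$

The function $\widehat w/B_N-R_N$ is entire. It lies in the Hardy space $H^2$ of the right half-plane, because $\widehat w$ does, while $1/B_N=O(1)$ and $R_N=O(|z|^{-1})$ for large $|z|$. By the Paley–Wiener theorem, it is the transform of a function supported in $t\geq0$. Thus the inverse Fourier transform of $(\widehat w/B_N)(iy)$ equals $r_N$ on $t<0$.

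For real $y$,

$$
\frac1{B_N(iy)}=\exp\Big(2i\sum_{l\in I_N}\arctan\frac y{\tau_l}\Big)\longrightarrow e^{iby}.
$$

By dominated convergence, $(\widehat w/B_N)(iy)\to e^{iby}\widehat w(iy)$ in $L^2(\mathbb R)$. The limit is the transform of $w(\cdot+b)$. Plancherel's theorem gives $r_N\to w(\cdot+b)$ in $L^2(-\infty,0)$. ∎

*Proof of Theorem 4.* Let $w(t)=\mathbf 1_{[0,T]}(t)\,W(t)\varphi_j$, and choose $\eta>0$ with $2\eta<T-b$. By (11) and (14),

$$
y_T(e^{-\tau_k\,\cdot})=c_k\tau_k^5\,\widehat w(\tau_k),\qquad k\in S_j .
$$

Since $v-y_T$ is carried by $\{T\}$ and $|c_k|\tau_k^5\geq1$, it follows that

$$
|d_k-\widehat w(\tau_k)|\leq C_\eta e^{-(T-\eta)\tau_k},\qquad k\in S_j .
$$

By Lemma 4, for $t\leq b$ and large $N$, the sums in (16) and in Lemma 5 differ by at most

$$
C_\eta\sum_{k\geq N}e^{-(T-b-2\eta)\tau_k}.
$$

This tends to zero, and Lemma 5 completes the proof. ∎

## 5. Invisible memory kernels

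We now work in the setting of (5), and show that no source works when (4) fails.

**Lemma 6.** *Suppose that $\sum_p1/\mu_p<\infty$. For every $f\in\mathcal S_\ell$ there is a nonzero $q\in\mathcal Q$, vanishing near $\partial\Omega$, such that $\Lambda_qf=\Lambda_0f$ on $\mathbb R\times\partial\Omega$.*

*Proof.* We may assume that $f\neq0$.

*Step 1: a majorant for the source.* With $C_0$ as in (3), the product

$$
Q(z)=\prod_{p\geq1}\Big(1+\frac{2C_0z}{\mu_p}\Big)
$$

converges to an entire function. For $\operatorname{Re}z\geq0$, its $p$-th factor has modulus at least $\max(1,2C_0|z|/\mu_p)$. Hence, in that half-plane,

$$
|Q(z)|\geq\frac{(2C_0|z|)^p}{m_p}\quad\text{for all }p\geq0.
$$

So $1/Q$ decays faster than any power of $|z|$ there. Summing the series (9) also gives $\|F(z)\|_X\leq2C_0|Q(z)|$.

*Step 2: the kernel.* Let $U=U(z;F(z))$ be the transformed wave for $q=0$, so that $\Delta U=z^2U$. Fix a nonzero real $\chi\in C_0^\infty(\Omega)$. By (6) and interior elliptic estimates, for every $r$ there is $N_r$ such that

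$$
\|U\|_{C^r(\operatorname{supp}\chi)}\leq C_r|z|^{N_r}|Q(z)|,\qquad\operatorname{Re}z\geq1.
$$

A direct computation gives $(\Delta-z^2)(\chi U^3)=UR$, where

$$
R=U^2\Delta\chi+6U\,\nabla\chi\cdot\nabla U+6\chi\,\nabla U\cdot\nabla U+2z^2\chi U^2 .
$$

Put $a(z)=\eta\,Q(z)^{-3}$. For small $\eta>0$ we have $|a\chi U^2|\leq1/2$ whenever $\operatorname{Re}z\geq1$. Define

$$
V=U\,(1+a\chi U^2),\qquad\kappa=\frac{aR}{1+a\chi U^2}.
$$

Then

$$
(z^2-\Delta+\kappa)V=0\ \text{ in }\Omega,\qquad V=U\ \text{ near }\partial\Omega.\tag{17}
$$

The function $\kappa$ is holomorphic in $z$ and is supported in $\operatorname{supp}\chi$ as a function of $x$. It satisfies $\kappa(\bar z,x)=\overline{\kappa(z,x)}$. Since $R$ is quadratic in $U$, each $C^r$ norm of $\kappa$ is bounded by a polynomial in $|z|$ times $|Q(z)|^{-1}$, and so decays rapidly. Consequently

$$
q(t,x)=\frac1{2\pi i}\int_{\operatorname{Re}z=1}e^{zt}\kappa(z,x)\,dz
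$$

is smooth and real, vanishes for $t\leq0$, belongs to $\mathcal Q$, and has $\widehat q=\kappa$.

To see that $q\neq0$, choose a real $z>1$ with $F(z)\neq0$. If $\kappa(z,\cdot)=0$, then $\chi U^3$ is a compactly supported solution of $(z^2-\Delta)w=0$, so it vanishes. Then $U$ vanishes on an open set, and hence in $\Omega$ by analyticity. This contradicts $F(z)\neq0$.

*Step 3: equality of the responses.* Choose $\gamma$ so that Lemma 1 applies to both $q$ and $0$. By (17), $L_q(z)F(z)=L_0(z)F(z)$ for $\operatorname{Re}z>\gamma$. With $W=W_q-W_0$, this says that

$$
\int_0^\infty e^{-zt}\,W(t)F(z)\,dt=0,\qquad\operatorname{Re}z>\gamma.\tag{18}
$$

Fix $T>0$, and let $y_T$ be the functional (10) for this $W$. By (11),

$$
Y(z):=e^{Tz}y_T(e^{-z\,\cdot})=z^5\Big(\int_0^Te^{z(T-t)}W(t)\,dt\Big)F(z).
$$

For $\operatorname{Re}z\leq\gamma+1$ the integral is bounded in $X^*$. For $\operatorname{Re}z\geq\gamma+1$, identity (18) lets us replace it by $-\int_T^\infty e^{z(T-t)}W(t)\,dt$, which is bounded there. By (9), $|Y(z)|\leq C_\varepsilon e^{\varepsilon|z|}$ on $\mathbb C$ for every $\varepsilon>0$.

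It follows that $Y(z)=\sum_p\beta_pz^p$ with $|\beta_p|\leq C_\varepsilon\varepsilon^p/p!$ for every $\varepsilon>0$. Hence the functional

$$
\theta\mapsto\sum_p(-1)^p\beta_p\,\theta^{(p)}(T)
$$

is carried by $\{T\}$. It agrees with $y_T$ on all exponentials $e^{-zt}$. Differentiating at $z=0$ shows that the two agree on polynomials, and therefore on all entire functions. So $y_T$ is carried by $\{T\}$ for every $T$ and $\psi$. ∎

## 6. Proofs of the main results

*Proof of Theorem 1.* Let $f$ be the source of Section 3.1. It belongs to $\mathcal S_\ell$ by Lemma 2. If $\Lambda_1^T=\Lambda_2^T$, then the responses agree by (8) and (10).

Conversely, suppose that the responses agree on $(-\infty,T)\times\Gamma$, and fix $\psi$. One functional $v$ then represents both responses. Theorem 4 gives $W_1\varphi_j=W_2\varphi_j$ on $(0,b)$ for every $j$ and every $b<T$. By continuity and the density of the span of the $\varphi_j$, we get $W_1=W_2$ on $[0,T]$. Now (8) gives $\Lambda_1^T=\Lambda_2^T$. ∎

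*Proof of Corollary 1.* Combine Theorem 1 with Theorem A. ∎

*Proof of Theorem 2.* Let $f$ be the source (15), and suppose that the responses agree. Fix $\psi$ and put $D=L_1-L_2$. By (7),

$$
\widehat\zeta(z)\,D(z)\Phi(z)=0,\qquad\operatorname{Re}z>1.
$$

Since $D$ is meromorphic, $\Phi$ is entire and $\widehat\zeta\not\equiv0$, the function $D\Phi$ vanishes identically. As $D$ is even, we obtain $D(\tau)\Phi(-\tau)=0$ for $\tau\geq1$. Lemma 3 and (6) then give

$$
|D(\tau)\varphi_{j(k)}|\leq C\tau^3e^{-ks_k},\qquad2s_k\leq\tau\leq4s_k,\quad k\geq2,
$$

with $C$ independent of $k$.

Fix $j$ and put $G(z)=(1+z)^{-3}D(1+z)\varphi_j$. After enlarging $C$, we have $|G|\leq C$ on the closed right half-plane, and

$$
|G|\leq Ce^{-ks_k}\quad\text{on }[2s_k,3s_k],\qquad k\in S_j,\ k\geq2.
$$

Let $\omega$ be the harmonic measure of the slit $[2,3]$ in $\{\operatorname{Re}z>0\}\setminus[2,3]$. It is positive and vanishes on the imaginary axis. By Hopf's lemma, there is $c>0$ such that $\omega(x)\geq cx$ for $0<x\leq1$. The two-constants theorem [11, Chapter 18], applied to $G(s_k\,\cdot)$, yields

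$$
|G(x)|\leq C\exp\big(-ks_k\,\omega(x/s_k)\big)\leq Ce^{-ckx},\qquad0<x\leq1.
$$

Letting $k\to\infty$ in $S_j$ shows that $G=0$ on $(0,1]$, and hence everywhere.

As $j$ and $\psi$ were arbitrary, $L_1=L_2$ and $W_1=W_2$ for every $\psi$. By (8), $\Lambda_1^T=\Lambda_2^T$ for all $T$. Theorem A, with $T$ large, gives the isometry. ∎

*Proof of Theorem 3.* If (4) fails, Lemma 6 shows that no source in $\mathcal S_\ell$ gives an injective map.

Suppose that (4) holds, and let $f$ be the source of Section 3.1. If $\Lambda_{q_1}f=\Lambda_{q_2}f$ on $\mathbb R\times\partial\Omega$, then Theorem 4, applied for every $T$, gives $W_{q_1}=W_{q_2}$ for every $\psi$. Hence $L_{q_1}(z)=L_{q_2}(z)$ for all large real $z$.

For such $z$, the potentials $z^2+\widehat q_1(z,\cdot)$ and $z^2+\widehat q_2(z,\cdot)$ are smooth and positive, and they have the same Dirichlet-to-Neumann map. They coincide by Theorem B. Uniqueness for the Laplace transform gives $q_1=q_2$. ∎
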